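\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\fa}{\mathfrak a}
\newcommand{\n}{\mathfrak n}
\newcommand{\del}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline{\Omega}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sp}[1]{\langle #1\rangle}

\title[Generalized complex 6-nilmanifolds]{Generalized complex structures on 6-nilmanifolds without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cavalcanti and Gualtieri that every 6-dimensional nilmanifold carries a left-invariant generalized complex structure. It uses neither the list of nilpotent Lie algebras nor any result on which of them are complex or symplectic. The main tool is the Jordan form of a $4\times4$ matrix. We also recover, again without the list, their determination of the 6-nilmanifolds carrying structures of type 1 and of type 2.
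\end{abstract}

\maketitle

\section*{Introduction}

Generalized complex structures, due to Hitchin \cite{Hi} and Gualtieri \cite{Gu}, include symplectic and complex structures as special cases. Nilmanifolds gave early evidence that the notion is wider than both. There are 34 real nilpotent Lie algebras of dimension 6 \cite{Mo,Mag}. Of these, 26 are symplectic \cite{GK}, 18 are complex \cite{Sa}, and five are neither. Cavalcanti and Gualtieri \cite{CG} proved that all 34 have generalized complex structures, and found exactly which of them have structures of the intermediate types 1 and 2.

Their proof rests on a table with one row for each algebra. For existence alone, it is enough to quote the results just mentioned and to treat the five remaining algebras, as in \cite[\S4.5]{Gu}. That proof is brief to state, but it depends on the classification of the algebras and on a further analysis of the other 29. We know of no earlier proof which avoids this.

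Here we prove the theorem directly. An ideal of codimension 2 gives a pencil of nilpotent $4\times4$ matrices, and a symplectic form preserved by a non-real member of the pencil gives a structure of type 1. Such a form exists unless the Jordan blocks have sizes 3 and 1. In that case the pencil is so constrained that we can write down the structure equations, and three explicit forms finish the proof. The algebras of type 1 are then found with little extra work. Type 2 is decided by a duality argument which eliminates the unknown 2-form.

Several ingredients have precedents. Lemma~\ref{forms} is essentially Theorem 3.1 of \cite{CG} with its corollary, and goes back to \cite{Sa} for complex structures. We reprove it using the description of an invariant structure by a subalgebra and a 2-form \cite{Gu,AD}. Building type 1 structures from symplectic fibrations over a torus is an idea of \cite{Ba,BCG}. Jordan forms are used in the same spirit for almost abelian algebras in \cite{Ar,ACCM}. Dimensions of abelian ideals were tabulated from the classification in \cite{BC}, and the centralizer argument in Lemma~\ref{ideal} is classical. Our non-existence proofs begin, like those of \cite{CG}, by locating 1-forms in the nilpotent filtration.

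Sections~\ref{gcs} and~\ref{nil} fix notation and produce the ideal. Section~\ref{inv} reduces the problem to equations on the Lie algebra. Section~\ref{six} proves existence (Theorem~\ref{main}) and then the classification for types 1 and 2 (Theorems~\ref{one} and~\ref{two}). The lists for types 0 and 3, which \cite{CG} quotes from \cite{GK,Sa}, are neither used nor reproved.

\section{Generalized complex structures}\label{gcs}

We use the description by differential forms \cite[Chapter 4]{Gu}. A generalized complex structure of constant type $k$ on a $2n$-manifold is a line bundle of complex forms, locally spanned by
\[
\rho=e^{\sigma}\wedge\Om,\qquad \Om=\theta_1\wedge\dots\wedge\theta_k ,
\]
where $\sigma$ is a complex 2-form and the $\theta_j$ are complex 1-forms. These must satisfy
\begin{gather}
(\im\sigma)^{n-k}\wedge\Om\wedge\Omb\neq0,\label{nondeg}\\
d\rho=i_X\rho+\xi\wedge\rho\label{integ}
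\end{gather}
for some complex vector field $X$ and 1-form $\xi$. The structure is \emph{generalized Calabi--Yau} if $\rho$ can be chosen global and closed. A symplectic form $\omega$ gives the structure $\rho=e^{i\omega}$ of type 0.

\section{Nilmanifolds}\label{nil}

Let $\Gamma\backslash G$ be a nilmanifold, so that $G$ is a simply connected nilpotent Lie group and $\Gamma$ is a cocompact lattice. Left-invariant forms on $G$ descend to it, and we work with them throughout, as elements of $\wedge^\bullet\g^*_\C$. We say that the Lie algebra $\g$ \emph{has type $k$} if $G$ has a left-invariant structure of type $k$.

Put $\g^0=\g$ and $\g^j=[\g,\g^{j-1}]$, so that $[\g^i,\g^j]\subset\g^{i+j+1}$. The \emph{index} of $\g$ is the least $s$ with $\g^s=0$. The annihilator $V_j$ of $\g^j$ satisfies
\[
V_0=0,\qquad V_j=\{\xi\in\g^*: d\xi\in\wedge^2V_{j-1}\}.
\]
When $\dim\g=6$ we have $\dim V_1\geq2$, so the index is at most 5.

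We write $e_1,\dots,e_6$ for a basis of $\g^*$, $\del_1,\dots,\del_6$ for the dual basis, and $e_{ij}=e_i\wedge e_j$, $e_{ijl}=e_i\wedge e_j\wedge e_l$. An algebra is specified by listing $de_1,\dots,de_6$, with $ij$ standing for $e_{ij}$. A \emph{Malcev basis} is one with $de_j\in\wedge^2\sp{e_1,\dots,e_{j-1}}$ for all $j$; any basis adapted to the $V_j$ is one. In such a basis one sees that every 5-form is closed.

\begin{lem}\label{ideal}
If $\g$ has dimension 6 and index at most 4, then it has a 4-dimensional abelian ideal containing $\g^1$.
\end{lem}

\begin{proof}
First we show that $\g^1$ is abelian. If $\dim\g^1/\g^2\leq1$, then $[\g^1,\g^1]=[\g^1,\g^2]\subset\g^4=0$. Otherwise $\dim\g/\g^1\geq3$, because $\g^1/\g^2$ is a quotient of $\wedge^2(\g/\g^1)$. Then $\dim\g^2\leq1$, and $[\g^1,\g^1]\subset\g^3=0$.

Let $\fa$ be a maximal abelian subalgebra containing $\g^1$. It is an ideal and is its own centralizer, so $\g/\fa$ embeds as a commuting space of strictly triangular endomorphisms of $\fa$. If $\dim\fa\leq3$, this space has dimension at least 3. It must then consist of all strictly triangular $3\times3$ matrices, and these do not commute. Hence $\dim\fa\geq4\geq\dim\g^1$, and any 4-dimensional subspace between $\g^1$ and $\fa$ will do.
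\end{proof}

\section{Invariant structures on nilmanifolds}\label{inv}

For a left-invariant structure, all the data in \eqref{nondeg} and \eqref{integ} may be taken left-invariant. Congruences below are modulo the ideal generated by the indicated 1-forms. Recall that $\alpha\equiv0$ modulo independent 1-forms $\theta_1,\dots,\theta_k$ if and only if $\alpha\wedge\theta_1\wedge\dots\wedge\theta_k=0$.

\begin{lem}\label{forms}
A nilpotent Lie algebra of dimension $2n$ has type $k$ if and only if there are $\theta_1,\dots,\theta_k$ and $\sigma$ satisfying \eqref{nondeg} and
\begin{equation}\label{closed}
d\theta_j\equiv0 \pmod{\theta_1,\dots,\theta_{j-1}},\qquad d\sigma\wedge\Om=0 .
\end{equation}
In that case $d\rho=0$. To prove existence, it suffices to check $\sigma^{n-k}\wedge\Om\wedge\Omb\neq0$ in place of \eqref{nondeg}.
\end{lem}

\begin{proof}
Equations \eqref{closed} give $d\Om=0$ and $d\rho=0$. Conversely, multiply \eqref{integ} by $e^{-\sigma}$ and compare degrees. We get $d\sigma\wedge\Om=0$ and $d\Om=\eta\wedge\Om$ for some $\eta$. The latter gives $d\theta_j\wedge\Om=0$, so the common kernel $E$ of the $\theta_j$ is a subalgebra of $\g_\C$. A proper subalgebra of a nilpotent Lie algebra is smaller than its normalizer. Hence there is a chain $E=E_k\subset\dots\subset E_0=\g_\C$ in which each term is an ideal of codimension one in the next. Refactor $\Om$ so that $\theta_1,\dots,\theta_j$ cut out $E_j$. This gives \eqref{closed}.

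For the last claim, $(\lambda\sigma-\bar\lambda\bar\sigma)^{n-k}\wedge\Om\wedge\Omb$ is a polynomial in $\lambda,\bar\lambda$ whose $\lambda^{n-k}$ coefficient is nonzero. So some $\lambda\sigma$ satisfies \eqref{nondeg}.
\end{proof}

\section{Structures on 6-nilmanifolds}\label{six}

From now on $\dim\g=6$. Let $\kk=\sp{\del_3,\dots,\del_6}$ be an ideal containing $\g^1$, and identify $\kk^*$ with $K=\sp{e_3,\dots,e_6}$. Then $e_1,e_2$ are closed, and for $\xi\in K$,
\[
d\xi=e_1\wedge A_1\xi+e_2\wedge A_2\xi+c(\xi)e_{12}+d_\kk\xi .
\]
Here $d_\kk$ is the differential of $\kk$, and $A_j$ is the transpose of $-\operatorname{ad}\del_j|_\kk$. If $\kk$ is abelian, then $A_1$ and $A_2$ commute, since $[\del_1,\del_2]\in\kk$. For $\tau\in\C$ put
\[
\theta=e_2-\tau e_1,\qquad D=A_1+\tau A_2 .
\]
The operator $D$ is nilpotent. Extending it to $\wedge^\bullet K_\C$ as a derivation, we have
\begin{equation}\label{modtheta}
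d\sigma\equiv e_1\wedge D\sigma+d_\kk\sigma\pmod\theta\qquad\text{for }\sigma\in\wedge^\bullet K_\C .
\end{equation}
If $\tau\notin\R$, then $\theta\wedge\bar\theta$ is a nonzero multiple of $e_{12}$. By Lemma~\ref{forms}, $\g$ then has type 1 as soon as some nondegenerate $\sigma\in\wedge^2K_\C$ satisfies $D\sigma=d_\kk\sigma=0$.

\subsection{Existence}

\begin{lem}\label{jordan}
If $\kk$ is abelian and, for some $\tau\notin\R$, either $D^2=0$ or $D^3\neq0$ on $K_\C$, then $\g$ has type 1.
\end{lem}

\begin{proof}
If $D^2=0$, then $K_\C$ is a direct sum of two $D$-invariant planes, on each of which $D$ has trace zero. Let $\sigma$ be the sum of their area elements. If $D^3\xi\neq0$, then $\xi,D\xi,D^2\xi,D^3\xi$ is a basis, and we take
\begin{equation}\label{regular}
\sigma=\xi\wedge D^3\xi-D\xi\wedge D^2\xi .
\end{equation}
In both cases $\sigma$ is nondegenerate and $D\sigma=0$.
\end{proof}

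\begin{lem}\label{filiform}
Suppose $\g$ has index 5, and take $\kk=\g^1$ and $\tau\notin\R$. In a basis adapted to the $V_j$ we have $\ker D=\C e_3$, and $\g$ has type 1.
\end{lem}

\begin{proof}
Here $V_j=\sp{e_1,\dots,e_{j+1}}$. Since $[\g^1,\g^2]\subset\g^4$ and $[\g^1,\g^3]=0$, the map $d_\kk$ kills $e_3,e_4,e_5$, and $d_\kk e_6\in\R e_{34}$. For $j=3,4,5$ the form $de_{j+1}$ must involve $e_j$. It can only do so through a term $(a_je_1+b_je_2)\wedge e_j$, with $a_j,b_j$ real and not both zero. Thus
\[
De_{j+1}\in(a_j+\tau b_j)e_j+\sp{e_3,\dots,e_{j-1}}_\C,\qquad a_j+\tau b_j\neq0 .
\]
So $\ker D=\C e_3$, and $D^3e_6$ is a nonzero multiple of $e_3$. The form \eqref{regular} with $\xi=e_6$ satisfies $D\sigma=0$ and $d_\kk\sigma=d_\kk e_6\wedge D^3e_6=0$.
\end{proof}

\begin{lem}\label{normal}
Suppose $\kk$ is abelian, $D^3=0$ on $K_\C$ for all $\tau$, and $D^2\neq0$ for some $\tau$. Then in a suitable basis $\g$ is
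\begin{equation}\label{nf}
(0,\ 0,\ \epsilon\,12,\ 13,\ \kappa\,23+\delta\,12,\ 14+\mu\,23+\nu\,25)
\end{equation}
for some real $\epsilon,\kappa,\delta,\mu,\nu$.
\end{lem}

\begin{proof}
As $D^2$ is polynomial in $\tau$, it is nonzero for a real $\tau$. Replacing $\del_1$ by $\del_1+\tau\del_2$, we get $A_1^2\neq0=A_1^3$. Choose a Jordan basis of $K$, so that
\[
A_1:\quad e_6\mapsto e_4\mapsto e_3\mapsto0,\qquad e_5\mapsto0 .
\]
Since $A_2$ is nilpotent and commutes with $A_1$, it has the form
\[
A_2:\quad e_6\mapsto\lambda e_4+\mu e_3+\nu e_5,\quad e_4\mapsto\lambda e_3,\quad e_3\mapsto0,\quad e_5\mapsto\kappa e_3 .
\]
Replacing $e_1$ by $e_1+\lambda e_2$ makes $\lambda=0$. Adding multiples of $e_2$ to $e_3$ and $e_4$ then removes the $e_{12}$ terms from $de_4$ and $de_6$.
\end{proof}

\begin{theorem}\label{main}
Every 6-dimensional nilmanifold has a left-invariant generalized complex structure, which is moreover generalized Calabi--Yau.
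\end{theorem}

\begin{proof}
Lemma~\ref{filiform} settles index 5. Otherwise take $\kk$ abelian, by Lemma~\ref{ideal}. If Lemma~\ref{jordan} does not apply, then $D^3=0\neq D^2$ for all non-real $\tau$, so $D^3=0$ for all $\tau$, and $\g$ has the form \eqref{nf}. There we have
\begin{align*}
de_{15}&=-\kappa e_{123}, & de_{26}&=e_{124}, & de_{16}&=-\mu e_{123}-\nu e_{125},\\
de_{24}&=e_{123}, & de_{34}&=\epsilon e_{124}, & de_{45}&=e_{135}-\kappa e_{234}-\delta e_{124},\\
de_{25}&=0, & && de_{46}&=e_{136}-\mu e_{234}+\nu e_{245}.
\end{align*}
\begin{itemize}
\item If $\epsilon\neq0$, then $\epsilon e_{26}-e_{34}+e_{15}+\kappa e_{24}$ is a symplectic form.
\item If $\epsilon=0\neq\nu$, take $\theta_1=e_3-ie_2$ and $\sigma=ie_{16}+\nu e_{45}+\nu\delta e_{26}$.
\item If $\epsilon=\nu=0$, take $\theta_1=e_3-ie_1$ and $\sigma=e_{25}+e_{46}-i\mu e_{26}$.
\end{itemize}
In the last two cases $d\theta_1=0$, $d\sigma\equiv0\pmod{\theta_1}$ and $\sigma^2\wedge\theta_1\wedge\bar\theta_1\neq0$. So $\g$ has type 1 by Lemma~\ref{forms}.
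\end{proof}

\subsection{Structures of type 1}

The proof just given produces type 1 except when $\g$ is \eqref{nf} with $\epsilon\neq0$. For $\nu\in\{0,1,-1\}$ put
\[
\n_\nu=(0,0,12,13,23,14+\nu\,25).
\]

\begin{lem}\label{three}
If $\epsilon\kappa\neq0$, then \eqref{nf} is isomorphic to some $\n_\nu$. So is every $\g$ with $\dim V_1=2$ and index at most 4.
\end{lem}

\begin{proof}
Divide $e_3,e_4,e_6$ by $\epsilon$ to make $\epsilon=1$. Next replace $e_5$ by $(e_5-\delta e_3)/\kappa$, and then $e_6$ by $e_6-\mu e_5$, using the current constants at each step. This makes $\kappa=1$ and $\delta=\mu=0$. Finally, multiplying $e_2,e_3,e_4,e_6$ by $s$ and $e_5$ by $s^2$ divides $\nu$ by $s^2$.

If $\dim V_1=2$ and $\g^4=0$, then $\kk=\g^1$ is abelian by Lemma~\ref{ideal}, and $D^3=0$. If $D^2$ vanished for all $\tau$, then $A_1^2=A_1A_2=A_2^2=0$. The 4-dimensional space $\g^1$ would then be spanned by $w=[\del_1,\del_2]$, $[\del_1,w]$ and $[\del_2,w]$, which is impossible. So $\g$ has the form \eqref{nf}, and $\epsilon\kappa\neq0$ since otherwise $\dim V_1\geq3$.
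\end{proof}

Whenever $\dim V_1=2$, the form $\theta_1$ of Lemma~\ref{forms} is closed and satisfies $\theta_1\wedge\bar\theta_1\neq0$, so up to scale it is $\theta=e_2-\tau e_1$ with $\tau\notin\R$. On $\n_\nu$ we have $d_\kk=0$ and
\begin{equation}\label{Dn}
De_3=0,\quad De_4=e_3,\quad De_5=\tau e_3,\quad De_6=e_4+\nu\tau e_5 .
\end{equation}
Thus $D^2e_6=me_3$, where $m=1+\nu\tau^2$. Observe that $m$ vanishes for some non-real $\tau$ exactly when $\nu=1$.

\begin{theorem}\label{one}
A 6-dimensional nilmanifold has a left-invariant structure of type 1 if and only if its Lie algebra is neither $(0,0,12,13,23,14)$ nor $(0,0,12,13,23,14-25)$.
\end{theorem}

\begin{proof}
Only \eqref{nf} with $\epsilon\neq0$ remains. If $\kappa=0$, then
\[
\theta_1=e_1+i(\epsilon e_5-\delta e_3),\qquad \sigma=\epsilon e_{26}-e_{34}
\]
are closed and give type 1. If $\kappa\neq0$, then $\g$ is some $\n_\nu$. For $\n_1$, take $\tau=i$. Then $D^2=0$ and Lemma~\ref{jordan} applies.

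Suppose that $\theta,\sigma$ give a structure of type 1 on $\n_0$ or $\n_{-1}$, so that $m\neq0$. Write $\sigma\equiv\sigma_0+e_1\wedge\xi\pmod\theta$, with $\sigma_0\in\wedge^2K_\C$ and $\xi\in K_\C$. By \eqref{modtheta}, $D\sigma_0=0$. With $f=De_6$ and $g=e_5-\tau e_4$, the forms $e_6,f,e_3,g$ are a basis of $K_\C$. The operator $D$ sends $e_6\wedge f$, $e_6\wedge e_3$, $e_6\wedge g$, $f\wedge g$ to the independent forms
\[
m\,e_6\wedge e_3,\quad f\wedge e_3,\quad f\wedge g,\quad m\,e_3\wedge g,
\]
and it kills $f\wedge e_3$ and $e_3\wedge g$. Hence $\sigma_0$ is divisible by the real form $e_3$, and so is $\im\sigma_0$. Then $(\im\sigma)^2\wedge e_{12}=(\im\sigma_0)^2\wedge e_{12}=0$, contrary to \eqref{nondeg}.
\end{proof}

\subsection{Structures of type 2}

Call a pair of complex 1-forms $(\theta_1,\theta_2)$ \emph{admissible} if $d\theta_1=0$, $\theta_1\wedge d\theta_2=0$, and $\Om=\theta_1\wedge\theta_2$ satisfies $\Om\wedge\Omb\neq0$. The span of such a pair contains no nonzero real form. Call the pair \emph{good} if, in addition, $\Omb$ is not congruent modulo $\theta_1,\theta_2$ to $d\xi$ for any $\xi\in\g_\C^*$.

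\begin{lem}\label{dual}
(a) The algebra $\g$ has type 2 if and only if it has a good pair.

(b) Let $W=\sp{e_1,\dots,e_4}$ for a Malcev basis, and let $S=\wedge^2W\cap d\g^*$. An admissible pair in $W_\C$ is good if and only if $\Om\wedge S=0$.
\end{lem}

\begin{proof}
(a) Since 5-forms are closed, $\Om\wedge d\sigma\wedge\xi=-\Om\wedge\sigma\wedge d\xi$ for every 1-form $\xi$. So $\Om\wedge d\sigma=0$ exactly when $\sigma$ annihilates the subspace $\Om\wedge d\g_\C^*$ under the perfect pairing of 2-forms with 4-forms. Some such $\sigma$ has $\sigma\wedge\Om\wedge\Omb\neq0$ if and only if $\Om\wedge\Omb$ lies outside this subspace. Now apply Lemma~\ref{forms}.

(b) We have $de_j\in\wedge^2W$ for $j\leq5$, and $de_6=\beta+\alpha\wedge e_5$ with $\beta\in\wedge^2W$ and $\alpha\in W$. If $\alpha\neq0$, then $\Om\wedge\alpha\neq0$ because $\alpha$ is real. Hence $\Om\wedge d\xi$ lies in $\wedge^4W_\C=\C\,\Om\wedge\Omb$ precisely when $d\xi\in S_\C$.
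\end{proof}

\begin{lem}\label{large}
If $\dim V_2\geq5$, then $\g$ has type 2.
\end{lem}

\begin{proof}
Suppose first that $\dim V_1\geq4$, and take $W\subset V_1$ in Lemma~\ref{dual}(b). Then $\dim S\leq2$, and the wedge product has signature $(3,3)$ on $\wedge^2W$. Unless $S$ is a null plane, $S\subset\sp{\gamma,\gamma'}$ with $\gamma^2\neq0$. Orient $W$ so that $\gamma^2>0$. Then $\gamma^\perp$ contains a negative definite 3-space, so $S^\perp$ contains a negative definite plane. If $\phi,\psi$ is an orthonormal basis of this plane, then $\Om=\phi+i\psi$ satisfies
\[
\Om^2=0,\qquad \Om\wedge\Omb\neq0,\qquad \Om\wedge S=0 .
\]
So $\Om$ is decomposable, and its factors are a good pair.

A null plane is spanned by two decomposable forms with a common factor, and so is every plane in $\wedge^2\R^3$. Thus if $S$ is a null plane, or if $\dim V_1=3$, then $\g$ has a Malcev basis of the form $(0,0,0,12,13,\chi)$. These are the only cases left, since $\dim V_1=2$ forces $\dim V_2=3$.

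Take $\theta_1=e_3-ie_2$ and $\theta_2=e_5-ie_4$, so that $d\theta_2=e_1\wedge\theta_1$. Modulo $\theta_1,\theta_2$ we have $\Omb\equiv-4e_{24}$, and the exact forms are spanned by $e_{12}$ and $be_{14}+ce_{24}$, where
\[
b=\chi(\del_1,v),\qquad c=\chi(\del_2+i\del_3,v),\qquad v=\del_4+i\del_5 .
\]
The pair is good unless $b=0\neq c$. In that event $\chi(\del_j,v)\neq0$ for $j=2$ or $3$. Replacing $\del_1$ by $\del_1+\del_j$ preserves the form of the structure equations and makes $b\neq0$.
\end{proof}

\begin{lem}\label{small}
If $\dim V_1=2$, then $\g$ has type 2 if and only if $\g\cong\n_1$.
\end{lem}

\begin{proof}
An admissible pair has $\theta_1=\theta$ up to scale, and by \eqref{modtheta} the $K_\C$-component of $\theta_2$ lies in $\ker D$. This component is not a multiple of $e_3$, since $\Om\wedge\Omb\neq0$. By Lemma~\ref{filiform} this excludes index 5, so by Lemma~\ref{three} we may assume $\g=\n_\nu$.

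By \eqref{Dn}, the admissible pairs are then given, up to scale, by $\tau\notin\R$ and $\theta_2\in e_5-\tau e_4+\sp{e_1,e_2,e_3}_\C$. Modulo $\theta_1,\theta_2$, the exact forms are spanned by $e_{13}$ and $me_{14}$, while $\Omb\in(\tau-\bar\tau)^2e_{14}+\C e_{13}$. So the pair is good exactly when $m=0$.
\end{proof}

\begin{lem}\label{middle}
Suppose $\dim V_1=3$ and $\dim V_2=4$. Then $\g$ fails to have type 2 if and only if it is $(0,0,0,12,14,\chi)$ of index 4, or $(0,0,0,12,14,13-24)$, or $(0,0,0,12,14,23+24)$.
\end{lem}

\begin{proof}
Choose an adapted basis with $de_4=e_{12}$, and put $U=\sp{e_1,e_2}$ and $W=V_2$. A closed form in $\wedge^2V_2$ has no $e_{34}$ term. So each $\xi\in V_3$, after subtracting a multiple of $e_4$, satisfies
\begin{equation}\label{v3}
d\xi=u\wedge e_4+u'\wedge e_3,\qquad u,u'\in U,
\end{equation}
and $\xi\mapsto u$ embeds $V_3/V_2$ in $U$. In an admissible pair $\theta_2$ is not closed, since $\dim V_1=3$. If $\theta_2\in W_\C$, it follows that $\theta_1\wedge e_{12}=0$, that is, $\theta_1\in U_\C$.

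\emph{Index 4.} Here $\dim V_3=5$. Changing the basis of $U$ and adding a multiple of $e_3$ to $e_4$, we get
\[
de_5=e_{14}+\lambda e_{23},\qquad de_6=\beta+\alpha\wedge e_5,
\]
with $\beta\in\wedge^2W$ and $0\neq\alpha\in W$. Let $(\theta_1,\theta_2)$ be admissible. If $\theta_2$ involved $e_6$, then $\theta_1\wedge d\theta_2=0$ would give $\theta_1\wedge\alpha=0$. If it involved $e_5$ but not $e_6$, we would get $\theta_1\wedge e_1=0$. Both are impossible, as $\alpha$ and $e_1$ are real. So $\theta_2\in W_\C$, and we may take $\theta_1=e_2-\tau e_1$ with $\tau\notin\R$. Then
\[
de_4\equiv0,\qquad de_5\equiv e_1\wedge(e_4+\lambda\tau e_3)\pmod{\theta_1}.
\]
By Lemma~\ref{dual}(b), the pair is good exactly when $\theta_2$ is a multiple of $e_4+\lambda\tau e_3$ modulo $U_\C$. Such a $\theta_2$ can have $\Om\wedge\Omb\neq0$ if and only if $\lambda\neq0$.

\emph{Index 3.} Now $V_3/V_2\cong U$. By \eqref{v3} there are a linear lift $u\mapsto\tilde u\in\g^*$ and an endomorphism $P$ of $U$ with
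\[
d\tilde u=u\wedge e_4+Pu\wedge e_3 .
\]
We claim that $\g$ has type 2 if and only if $P$ has an eigenvector $u\in U_\C$ with $u\wedge\bar u\neq0$. Given one, $(u,\tilde u)$ is admissible. It is good because $\Om\wedge\Omb$ has degree two in $\tilde e_1,\tilde e_2$, while every $\Om\wedge d\xi$ has degree at most one in them.

Conversely, let $(\theta_1,\theta_2)$ be good, with $\theta_2\in\tilde u+W_\C$. If $u\neq0$, then $\theta_1\wedge d\theta_2=0$ gives first $\theta_1\wedge u=0$ and then $u\wedge Pu=0$. If $u=0$, then $\theta_1\in U_\C$, and Lemma~\ref{dual}(b) gives
\[
0=\Om\wedge d\tilde\theta_1=\theta_1\wedge\theta_2\wedge P\theta_1\wedge e_3 .
\]
As $\theta_2$ involves $e_4$, we get $\theta_1\wedge P\theta_1=0$. In both cases $\theta_1$ is the required eigenvector, which proves the claim.

So type 2 fails exactly when $P$ has real eigenvalues and is not scalar. Changing $e_4$ by a multiple of $e_3$ adds a scalar to $P$, and rescaling $e_3$ rescales $P$. In a suitable basis, therefore, $Pe_1=0$ and $Pe_2$ is $-e_1$ or $e_2$. Up to the sign of $e_6$, these are the last two algebras in the statement.
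\end{proof}

\begin{theorem}\label{two}
A 6-dimensional nilmanifold has a left-invariant structure of type 2 if and only if its Lie algebra is none of the following:
\begin{itemize}
\item an algebra of index 5;
\item $(0,0,12,13,23,14)$ or $(0,0,12,13,23,14-25)$;
\item an algebra $(0,0,0,12,14,\chi)$ of index 4;
\item $(0,0,0,12,14,13-24)$ or $(0,0,0,12,14,23+24)$.
\end{itemize}
\end{theorem}

\begin{proof}
The first two items are the algebras with $\dim V_1=2$ other than $\n_1$, by Lemma~\ref{three}. The last two have $\dim V_1=3$ and $\dim V_2=4$. Lemmas~\ref{small} and~\ref{middle} treat these two situations. Every other algebra has $\dim V_2\geq5$, so Lemma~\ref{large} applies to it.
\end{proof}

\end{document}
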